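\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{hidelinks}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BCH}{\mathrm{BCH}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Generalized covering radii of long binary primitive BCH codes up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $t$-th generalized covering radius $\rho_t$ of a linear code is the number of parity-check columns needed, in the worst case, to span $t$ given syndromes. For the binary primitive $e$-error-correcting BCH code $\BCH(e,m)$ with $m$ large, it is known that $\rho_1=2e-1$ and $\rho_2=3e-1$. For $t\ge3$, the best upper bound has been $(t+1)e-1$, which exceeds the lower bounds by a quantity proportional to $e$. In this paper, we determine $\rho_t$ for every order $t$ up to an additive constant independent of $e$. For all sufficiently large $m$, we prove that
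\[
\lceil 7e/2\rceil-1\le\rho_3\le 7e/2+15,\qquad te\le\rho_t\le te+4t+27\quad(t\ge4).
\]
Thus the coefficients of $e$ along the hierarchy are $2,3,\frac72,4,5,6,\ldots$. The proof reduces the covering problem to the construction of rational curves that meet many $\F_2$-rational linear subspaces. For $t=4$, these curves come from a rational elliptic surface in characteristic two.
\end{abstract}

\section{Introduction}\label{sec:intro}

The covering radius of a linear code is the least number of parity-check columns that suffices to express any one syndrome~\cite{CHLL}. In connection with linear queries to databases, Elimelech, Firer, and Schwartz~\cite{EFS} asked for the corresponding number when $t$ syndromes must be expressed by a single set of columns. This number is the $t$-th \emph{generalized covering radius} (GCR) $\rho_t(C)$.

Several general questions about GCR have now been answered, including the optimal asymptotic rate~\cite{LSW} and the packing--covering conjecture~\cite{AMNT}. Less is known about specific families. There are bounds for Reed--Muller codes~\cite{EWS} and results for Melas codes~\cite{LX}, and most of the effort has gone into the binary primitive $e$-error-correcting BCH codes $\BCH(e,m)$ of length $2^m-1$.

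Their ordinary covering radius is $2e-1$ for large $m$~\cite{VS,Cohen}. Individual higher radii for $e=2$ and $e=3$ were studied in~\cite{YS,OO,EZ}. Xiong and Yip~\cite{XY} gave the first result for all orders, namely $2t\le\rho_t(\BCH(2,m))\le2t+1$ for large $m$. They also introduced two lower bounds, one from a supercode and one from counting. Belinsky and Zabokritskiy~\cite{BZ} and Xiong, Yip, and Zullo~\cite{XYZ} extended this work to every $e$. The strongest result so far~\cite[Theorem 1.2]{XYZ} is that, for fixed $e\ge2$ and $t\ge1$ and all sufficiently large $m$,
\begin{equation}\label{eq:known}
\max\Big\{te,\ \sum_{i=0}^{t-1}\Big\lceil\frac{2e-1}{2^i}\Big\rceil\Big\}\le\rho_t(\BCH(e,m))\le(t+1)e-1 .
\end{equation}
The two sides agree for $t\le2$. They differ by about $e/2$ for $t=3$ and by about $e$ for $t\ge4$. Hence the coefficient of $e$ was not known for any $t\ge3$, and whether the upper bound is sharp is left open in~\cite[Remark 3.3]{XYZ}.

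In this paper, we show that for every $t$ the lower bound in \eqref{eq:known} is correct up to an additive constant independent of $e$. The following results hold for every $e\ge2$ and all $m$ sufficiently large in terms of $e$ and $t$.

\begin{itemize}
\item \textbf{The third radius:} We prove in Theorem~\ref{thm:three} that
\[
\lceil 7e/2\rceil-1\le\rho_3(\BCH(e,m))\le 7e/2+15 .
\]
So the supercode bound governs the order $t=3$, and the coefficient of $e$ is not an integer.
\item \textbf{All higher radii:} We prove in Theorems~\ref{thm:four} and~\ref{thm:general} that
\[
te\le\rho_t(\BCH(e,m))\le te+4t+27\qquad(t\ge4).
\]
So the counting bound governs every order from $t=4$ on.
\end{itemize}
In particular, for each $t\ge3$ the upper bound in \eqref{eq:known} fails to be sharp once $e$ is large. We do not determine the radii exactly, and for small $e$ the bound \eqref{eq:known} remains the better one.

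As in~\cite{XYZ}, we find a Frobenius-stable component of a system of power-sum equations and apply the Lang--Weil estimate. There the component is singled out by a smooth rational point. With fewer than $(t+1)e-1$ columns, the Jacobian of the system can be rank-deficient at every solution (Remark~\ref{rem:barrier}), so new ideas are needed. First, we identify the derivations that cause this degeneracy and replace smoothness by smoothness of the quotient by them. Second, we show that a few extra columns allow the use of points that are not rational, such as those obtained by decoding the syndromes over the algebraic closure. Third, a degeneration turns the remaining problem into one about rational curves in $\PP^{t-1}$.

Section~\ref{sec:pre} fixes notation and describes how we decode syndromes. Section~\ref{sec:res} proves the Reservoir Lemma, which produces rational solutions. Section~\ref{sec:crit} gives two covering criteria. We apply them to $\rho_3$ and $\rho_4$ in Section~\ref{sec:34} and to all higher orders in Section~\ref{sec:gen}. Section~\ref{sec:con} concludes, and two geometric lemmas are proved in the appendices.

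\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Fix $e\ge2$ and $t\ge1$. Throughout, $m$ is sufficiently large in terms of $e$ and $t$ only. Put $q=2^m$ and $\F=\F_q$. Let $k$ be the algebraic closure of $\F$, and let $\Fr$ raise coordinates to the $q$-th power. Schemes are of finite type over $k$, points are closed points, and components are irreducible components. We write $V=\F_2^t\subset k^t$, and $L_k$ for the $k$-span of a subspace $L\subseteq V$.

For $x\in k$ and a finite set $X\subset k$, put
\[
v(x)=(x,x^3,\ldots,x^{2e-1}),\qquad v(X)=\sum_{x\in X}v(x).
\]
We index the coordinates of $s\in k^e$ as $s_1,s_3,\ldots,s_{2e-1}$ and set $s_{2\nu}=s_\nu^2$ for $1\le\nu\le e$. Then $v(x)_\nu=x^\nu$ for all $1\le\nu\le2e$.

\subsection{Generalized Covering Radii of BCH Codes}

The parity-check columns of $\BCH(e,m)$ are the vectors $v(x)$ with $x\in\F^*$, and for large $m$ every vector of $\F^e$ is a syndrome. We say that $s^{(1)},\ldots,s^{(t)}\in\F^e$ are \emph{covered by $N$ locators} if there are \emph{locators} $x_1,\ldots,x_N\in\F$ and \emph{labels} $a_1,\ldots,a_N\in V$ such that
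\begin{equation}\label{eq:cover}
s^{(i)}=\sum_{l=1}^N a_{l,i}\,v(x_l)\qquad(1\le i\le t).
\end{equation}
Repeated and zero locators are allowed, since they can be merged or deleted. Then $\rho_t=\rho_t(\BCH(e,m))$ is the least $N$ such that any $t$ syndromes are covered by $N$ locators~\cite{EFS,XYZ}. It is enough to cover one basis of each $t$-dimensional $\F_2$-subspace of $\F^e$.

\subsection{Rational Points and Derivations}

\begin{lem}[Lang--Weil~\cite{LW}]\label{lem:LW}
Let $Z$ be an irreducible $\Fr$-stable closed subvariety of $\A^N$ or $\PP^N$. Then $|Z(\F)|=q^{\dim Z}(1+O(q^{-1/2}))$, where the implied constant depends only on $N$ and $\deg Z$.
\end{lem}

We also use the following standard facts about derivations in characteristic two.

\begin{lem}\label{lem:der}
Let $A$ be the local ring of a scheme at a point. Let $D_1,\ldots,D_c$ be commuting $k$-derivations of $A$ with $D_i^2=0$. Suppose that $z_1,\ldots,z_c\in A$ are such that $(D_iz_l)$ is the identity matrix. Let $A^D$ be the ring of \emph{constants}, that is, the common kernel of the $D_i$.
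\begin{itemize}
\item[(i)] $A$ is free over $A^D$ on the square-free monomials in the $z_l$, and $\operatorname{Spec}A\to\operatorname{Spec}A^D$ is a homeomorphism. Regularity of $A^D$ is an open condition on the point.
\item[(ii)] If an ideal $I$ is stable under the $D_i$ and $I^D=I\cap A^D$, then $I=I^DA$ and $(A/I)^D=A^D/I^D$. The ideals $I$ and $I^D$ have the same minimal number of generators.
\item[(iii)] If $A\to A'$ comes from a smooth morphism and the $D_i$ extend to $A'$ with the same properties, then $A^D$ is regular if and only if $A'^D$ is regular.
\end{itemize}
\end{lem}
\begin{proof}
For $c=1$, each $f\in A$ is uniquely $f_0+z_1f_1$ with $f_0,f_1$ constant, namely $f_1=D_1f$ and $f_0=f+z_1D_1f$. Iterating gives the basis, and shows that the coefficients of an element of $I$ lie in $I$. All squares are constants, so the rings of constants at nearby points are the local rings of a homeomorphic scheme of finite type. This gives (i), and (ii) follows with Nakayama's lemma. In (iii) we have $A'=A'^D\otimes_{A^D}A$. Hence $A^D\to A'^D$ is flat and has the same regular closed fiber as $A\to A'$.
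\end{proof}

\subsection{Presentations of Syndromes}

The \emph{height} of $\sigma\in k^e$ is the least $j\ge0$ such that the first $e-j$ coordinates of $\sigma$ vanish. A \emph{presentation} of $s\in\F^e$ is a pair $(X,j)$, where $X\subset k^*$ is a finite $\Fr$-stable set, $s+v(X)$ has height $j$, and
\[
|X|+2j\le e .
\]

Presentations come from the key equation of BCH decoding~\cite{Ber}. For $s\in k^e$, put $\Sigma_s(z)=\sum_{\nu=1}^{2e}s_\nu z^{\nu-1}$. For a polynomial $\Lambda(z)$, consider the condition
\begin{equation}\label{eq:key}
\text{the coefficients of }1,z^2,\ldots,z^{2e-2}\text{ in }E=\Lambda'+\Lambda\Sigma_s\text{ vanish.}
\end{equation}
Modulo $z^{2e}$ we have $\Sigma_s'\equiv\Sigma_s^2$, and hence $E'\equiv E\Sigma_s$. So the lowest term of $E$ cannot have an odd exponent less than $2e$, and \eqref{eq:key} is equivalent to $E\equiv0\pmod{z^{2e}}$. Write $\Lambda$ as a nonzero constant times $z^\mu\prod_l(1+y_lz)$, with $\mu\le e$. Taking the logarithmic derivative, we see that \eqref{eq:key} holds if and only if
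\begin{equation}\label{eq:key2}
\mu\text{ is even, and }s_\nu=\sum_l y_l^\nu\text{ for }1\le\nu\le2e-\mu .
\end{equation}

\begin{lem}\label{lem:pres}
Every $s\in\F^e$ has a presentation. Moreover, every $t$-dimensional $\F_2$-subspace $T\subseteq\F^e$ has a basis $s^{(1)},\ldots,s^{(t)}$ with presentations $(X_i,j_i)$ such that, with $X=\bigcup_iX_i$, one of the following holds:
\begin{itemize}
\item[(a)] $|X|\ge e-2j_i$ for all $i$;
\item[(b)] all the $j_i$ are equal to one number $j$, and $|X|<e-2j$.
\end{itemize}
\end{lem}
\begin{proof}
Condition \eqref{eq:key} consists of $e$ linear equations, so it has a nonzero solution $\Lambda\in\F[z]$ of degree at most $e$. By \eqref{eq:key2}, the nonzero $y_l$ of odd multiplicity form the set of a presentation.

Choose a presentation $(X(s),j(s))$ for each $s\in T$, with $X(0)=\emptyset$. Suppose that for some $s+s'+s''=0$ the symmetric difference $Y$ of $X(s),X(s'),X(s'')$ is nonempty. Then $s,s',s''$ are distinct and nonzero. Say $j=j(s'')$ is the largest of the three heights. The power sums of $Y$ of degrees $1,\ldots,2(e-j)$ vanish, so $|Y|>2(e-j)$ by a Vandermonde determinant. Since $|X(s'')|\le e-2j$, we get $|X(s)\cup X(s')|>e$. Any basis containing $s$ and $s'$ then satisfies (a).

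Otherwise the map $s\mapsto s+v(X(s))$ is $\F_2$-linear on $T$. Let $j$ be the largest value of $j(s)$. If $j>0$, the elements with $j(s)<j$ form a proper subspace. So there is a basis with all $j_i=j$, and it satisfies (a) or (b).
\end{proof}

The next lemma says that a vector of height $j$ behaves like a sum of $2j$ columns with locators at infinity. For $0\le 2j\le e$, let $W_j\subseteq\A^e$ be the closure of the image of the sum map
\[
\A^{2j}\to\A^e,\qquad y\mapsto v(y_1)+\cdots+v(y_{2j}).
\]
It has dimension $2j$, and $W_0=\{0\}$. Let $U_j\subseteq W_j$ be the largest open set over which the sum map is a finite \'etale Galois cover with group $S_{2j}$.

\begin{lem}\label{lem:W}
Let $\sigma$ have height $j\ge1$, where $2j\le e$. Then $\sigma$ is a smooth point of $W_j$, and its tangent space is defined by the vanishing of the first $e-2j$ coordinates. There is a function $\ell$ on $W_j$, regular and zero at $\sigma$, whose differential at $\sigma$ is the $(e-2j+1)$-th coordinate, such that all points near $\sigma$ with $\ell\ne0$ lie in $U_j$.
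\end{lem}
\begin{proof}
Let $\mathcal I\subseteq\PP^{2j}\times\A^e$ consist of the pairs $(\Lambda,s)$ with $\deg\Lambda\le2j$ that satisfy \eqref{eq:key}. We have $\Sigma_\sigma=z^{2e-2j}(\sigma_*+\cdots)$ with $\sigma_*\ne0$, and only even powers of $z$ occur. So $(z^{2j},\sigma)\in\mathcal I$. Normalize $\Lambda=\sum\Lambda_iz^i$ by $\Lambda_{2j}=1$. The linearized equations at this point are the even coefficients of $\dot\Lambda'+\dot\Lambda\Sigma_\sigma+z^{2j}\dot\Sigma$.
\begin{itemize}
\item The first $j$ say that the odd coefficients of $\dot\Lambda$ vanish.
\item The next $e-2j$ say that the first $e-2j$ coordinates of $\dot s$ vanish.
\item The last $j$ determine $\dot\Lambda_0,\dot\Lambda_2,\ldots,\dot\Lambda_{2j-2}$ successively. The first of them is $\sigma_*\dot\Lambda_0=\dot s_{2(e-2j)+1}$.
\end{itemize}
Thus $\mathcal I$ is smooth of dimension $2j$ at this point, and the projection to $\A^e$ is unramified there. The fiber over $\sigma$ is a linear space, so it is this single point. The projection is proper, and hence is a closed immersion over a neighborhood of $\sigma$.

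Put $\ell=\sigma_*\Lambda_0$. The image of $\mathcal I$ contains $W_j$, and by \eqref{eq:key2} the points with $\ell\ne0$ map into $W_j$. So $\mathcal I\cong W_j$ near $\sigma$. Where $\ell\ne0$, the sum map is the cover that orders the roots of $\Lambda$. These roots are distinct, since moving a double root would give infinitely many $\Lambda$ over the same $s$.
\end{proof}

\section{From geometric to rational solutions}\label{sec:res}

Fix $s^{(1)},\ldots,s^{(t)}\in\F^e$ and integers $\mb j=(j_1,\ldots,j_t)$ with $0\le2j_i\le e$. For a list $\mb a=(a_1,\ldots,a_N)$ of nonzero labels, define the \emph{residuals}
\[
r^{(i)}(x)=s^{(i)}+\sum_{l=1}^Na_{l,i}v(x_l).
\]
Let $Y=Y(\mb a,\mb j)\subseteq\A^N$ be the scheme-theoretic preimage of the smooth locus of $\prod_iW_{j_i}$ under the residuals. Locally it is defined by $\sum_i(e-2j_i)$ equations, and we call $N-\sum_i(e-2j_i)$ its \emph{expected dimension}. A point of $Y$ is \emph{interior} if $r^{(i)}\in U_{j_i}$ for all $i$. For $\mb j=\mb 0$, the scheme $Y$ is defined by \eqref{eq:cover}.

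\subsection{Good Points}

Let $\mathcal H$ be the space of polynomials $h=\sum_{\mu=1}^{e+1}h_\mu x^\mu\in k[x]$ such that
\begin{equation}\label{eq:H}
\sum_\mu h_\mu s^{(i)}_{\mu+\nu}=0\qquad(1\le i\le t,\ 0\le\nu<e).
\end{equation}
For $h\in\mathcal H$, define the derivation $D_h=\sum_lh(x_l)^2\,\partial/\partial x_l$. By \eqref{eq:H},
\begin{equation}\label{eq:Dh}
D_hr^{(i)}_{2\nu+1}=\Big(\sum_la_{l,i}h(x_l)x_l^\nu\Big)^2=\Big(\sum_\mu h_\mu r^{(i)}_{\mu+\nu}\Big)^2 .
\end{equation}
Thus each residual map carries $D_h$ to the derivation $\bar D_h$ of $\A^e$ given by $\bar D_hs_{2\nu+1}=(\sum_\mu h_\mu s_{\mu+\nu})^2$. The same calculation applies to the sum map $\A^{2j}\to\A^e$, so $\bar D_h$ preserves the ideal of $W_j$. Therefore $D_h$ preserves the ideal of $Y$.

\begin{rem}\label{rem:barrier}
Suppose that the syndromes have height $1$. Then $\mathcal H$ contains $x,\ldots,x^{e-1}$. Every solution of \eqref{eq:cover} has at least $2e-1$ distinct nonzero locators, so \eqref{eq:Dh} gives $e-1$ independent vectors in the kernel of the Jacobian. Hence the Jacobian cannot have rank $te$ at a solution unless $N\ge(t+1)e-1$.
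\end{rem}

Suppose that $D_{h_1},\ldots,D_{h_c}$ are linearly independent at a point $y\in Y$. Choose coordinates $z_1,\ldots,z_c$ among the $x_l$ such that the matrix $(h_i(z_l)^2)$ is invertible at $y$. Multiplying by its inverse gives derivations $D_1,\ldots,D_c$ with the same constants, for which $(D_iz_l)$ is the identity. Every $D_ix_l$ is a square, so the $D_i$ commute and $D_i^2=0$. Thus Lemma~\ref{lem:der} applies.

\begin{defn}
A point $y\in Y$ is \emph{good} if there are $h_1,\ldots,h_c\in\mathcal H$, with $c\ge0$, such that the $D_{h_i}$ are linearly independent at $y$ and their ring of constants in $\mathcal O_{Y,y}$ is regular of the expected dimension.
\end{defn}

A smooth point of the expected dimension is good. By Lemma~\ref{lem:der}(i), a good point lies on exactly one component of $Y$.

\subsection{The Reservoir Lemma}

The \emph{reservoir} is the following list $\mb r$ of $R$ labels. For $t\ge2$ it contains each nonzero vector of $V$ once, so $R=2^t-1$. For $t=1$ it is $(1,1)$, so $R=2$. In both cases the labels sum to zero. Let $Y^+$ be the scheme obtained by appending $\mb r$ to $\mb a$. For $y\in Y$ and $\vartheta\in k$, let $(y,\vartheta)\in Y^+$ be the point at which all the new locators equal $\vartheta$.

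\begin{lem}\label{lem:sym}
Let $y\in Y$ be good. Then all the points $(y,\vartheta)$ are good and lie on one component $Z^+$ of $Y^+$. This component is stable under all label-preserving permutations of the coordinates.
\end{lem}
\begin{proof}
The subscheme $Y\times\A^1\subseteq Y^+$ is cut out by $R-1$ differences $x-x'$ of new locators. They generate a stable ideal, because $D_h(x-x')=(h(x)-h(x'))^2$. Let $d^+$ be the expected dimension of $Y^+$, and let $B$ be its ring of constants at $(y,\vartheta)$. Then $\dim B\ge d^+$. By Lemma~\ref{lem:der}(ii) and (iii), a quotient of $B$ by $R-1$ elements is regular of dimension $d^+-(R-1)$. Hence $B$ is regular of dimension $d^+$, and $(y,\vartheta)$ is good.

The line $\{y\}\times\A^1$ lies in some component $Z^+$, which is then the only component through any of its points. The transposition of $x_l$ with a new locator of the same label fixes $(y,y_l)$, so it preserves $Z^+$. These transpositions, together with the exchange of the two new locators when $t=1$, generate all label-preserving permutations.
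\end{proof}

\begin{lem}[The Reservoir Lemma]\label{lem:res}
Suppose that a component $Z$ of $Y(\mb a,\mb j)$ contains a good interior point, and that $\Fr(Z)=\pi(Z)$ for a label-preserving permutation $\pi$. Suppose that $N$ is bounded in terms of $e$ and $t$. Then $s^{(1)},\ldots,s^{(t)}$ are covered by $N+2\sum_ij_i+R$ locators.
\end{lem}
\begin{proof}
For each $i$, append to $\mb a$ the $i$-th unit vector $2j_i$ times, and call the resulting list $\tilde{\mb a}$. Over the interior points, $Y(\tilde{\mb a},\mb 0)\to Y(\mb a,\mb j)$ is an \'etale Galois cover with group $\prod_iS_{2j_i}$, and it is compatible with the $D_h$. The group permutes the components over $Z$ transitively. By Lemma~\ref{lem:der}(iii), such a component satisfies the hypotheses of the lemma. So we may assume that $\mb j=\mb 0$.

Let $y\in Z$ be good, and let $Z^+$ be given by Lemma~\ref{lem:sym}. It contains $Z\times\A^1$. The component $\pi^{-1}\Fr(Z^+)$ also contains $Z\times\A^1$, so it equals $Z^+$. Hence $\Fr(Z^+)=\pi(Z^+)=Z^+$. By B\'ezout's inequality, $\deg Z^+\le(2e-1)^{te}$. Lemma~\ref{lem:LW} now gives a point of $Z^+$ over $\F$, which is a solution of \eqref{eq:cover}.
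\end{proof}

\section{Two covering criteria}\label{sec:crit}

In this section the syndromes $s^{(i)}$ have presentations $(X_i,j_i)$, and we put
\[
X=\bigcup_iX_i,\qquad\sigma^{(i)}=s^{(i)}+v(X_i)\in\F^e .
\]
For $\theta\in X$, let $b_\theta\in V\setminus\{0\}$ have $i$-th coordinate $1$ exactly when $\theta\in X_i$. Note that $b_{\Fr(\theta)}=b_\theta$. When $j_i\ge1$, let $\ell_i$ be the function of Lemma~\ref{lem:W} at $\sigma^{(i)}$.

\subsection{Large Presentations}

\begin{prop}\label{prop:large}
If $|X|\ge e-2j_i$ for all $i$, then $s^{(1)},\ldots,s^{(t)}$ are covered by $te+2R$ locators.
\end{prop}
\begin{proof}
A \emph{frame} assigns to each $\theta\in X$ a coordinate subspace $L_\theta\subseteq V$ containing $b_\theta$, and a basis $\mathcal B_\theta$ of $L_\theta$ with sum $b_\theta$. We require that the $i$-th unit vector lies in exactly $e-2j_i$ of the $L_\theta$. Frames exist, because $|X_i|\le e-2j_i\le|X|$.

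Fix a frame, and place a locator at $\theta$ for each label in $\mathcal B_\theta$. This gives $N=\sum_i(e-2j_i)$ locators with residuals $\sigma^{(i)}$, and hence a point $y\in Y$. By moving the locators at $\theta$ to first order, we can add any multiple of
\[
v'(\theta)=(1,\theta^2,\ldots,\theta^{2e-2})
\]
to the $i$-th residual alone, provided that $L_\theta$ contains the $i$-th unit vector. By Lemma~\ref{lem:W} and a Vandermonde determinant, $y$ is a smooth point of the expected dimension. Let $Z^+\subseteq Y^+$ be the component given by Lemma~\ref{lem:sym}.

Take $\vartheta\notin X$. At the smooth point $(y,\vartheta)$, the direction $v'(\vartheta)$ is available for every residual as well. If $j_i\ge1$, some combination of these $e-2j_i+1$ directions has its first $e-2j_i$ coordinates zero and the next one nonzero. Thus $\ell_i\circ r^{(i)}$ is not identically zero on $Z^+$. It follows that a general point of $Z^+$ is smooth and interior.

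We claim that $\Fr(Z^+)=Z^+$. A permutation of $X$ that preserves the vectors $b_\theta$ carries a frame to a frame with the same multiset of labels. By Lemma~\ref{lem:sym}, each such frame determines a component of $Y^+$, independently of the numbering of the locators. Since $\Fr$ acts on $X$ by such a permutation, it is enough to show that this component is unchanged by a transposition $(\theta\ \theta')$ with $b_\theta=b_{\theta'}$. For $t=1$ there is only one frame, so let $t\ge2$.

Place the labels $\mathcal B_{\theta'}$ at both $\theta$ and $\theta'$, taking the second copy from the reservoir. The labels $\mathcal B_\theta$ and the rest of the reservoir sum to zero. Place all of them at a variable point $\vartheta$. This defines a line in $Y^+$. At $\vartheta=\theta$ we obtain the original frame, with the reservoir at $\theta$. At $\vartheta=\theta'$ we obtain the transposed frame, with the reservoir at $\theta'$. Each of these two points lies on only one component, so the two components coincide.

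Lemma~\ref{lem:res}, applied to $Y^+$, now gives $(N+R)+2\sum_ij_i+R=te+2R$ locators.
\end{proof}

\subsection{Small Presentations}

In case (b) of Lemma~\ref{lem:pres}, the set $X$ is $f=e-2j-|X|$ points too small for this argument. We supply the missing conditions by tight clusters of locators, placed according to a rational curve.

\begin{defn}\label{def:curve}
An \emph{incidence curve of order $f$} consists of the following data: a vector $g\in\F[\zeta]^t$ whose coordinates all have the same degree $d$; distinct points $\zeta_1,\ldots,\zeta_M\in\F$, where $M=f+d+1$; and subspaces $L_1,\ldots,L_M\subseteq V$ with $0\ne g(\zeta_l)\in(L_l)_k$. We require that:
\begin{itemize}
\item[(C1)] at least $d$ of the $L_l$ have dimension $1$;
\item[(C2)] evaluation at the points $\zeta_l$ gives a surjection
\[
\{\dot g\in k[\zeta]^t:\deg\dot g\le d\}\longrightarrow\bigoplus_{l=1}^M k^t\big/\big((L_l)_k+k\,g'(\zeta_l)\big).
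\]
\end{itemize}
Its \emph{excess} is $\kappa=t(d+1)-\sum_l(t-1-\dim L_l)$.
\end{defn}

\begin{prop}\label{prop:small}
Suppose that all $j_i$ equal $j$, and that $f=e-2j-|X|\ge1$. If there is an incidence curve of order $f$ and excess $\kappa$, with degree bounded in terms of $e$ and $t$, then $s^{(1)},\ldots,s^{(t)}$ are covered by $te+\kappa+R$ locators.
\end{prop}
\begin{proof}
Put $e'=e-2j$. After a translation of $\zeta$, we may assume that no $\zeta_l$ equals $0$ or $\theta^2$ with $\theta\in X$.

\emph{Step 1: a degeneration.} Let $\eps$ be a variable. We use three kinds of clusters.
\begin{itemize}
\item For $\theta\in X$, choose a basis of $V$ with sum $b_\theta$, depending only on $b_\theta$. For each basis vector $a$, take a locator $\theta+\eps y_{\theta,a}$ with label $a$. Put $u_\theta=\sum_ay_{\theta,a}a$.
\item If $\dim L_l\ge2$, choose a basis of $L_l$. Take a locator $z_l$ labelled by the sum of the basis. For each basis vector $a$, take a locator $z_l+\eps y_{l,a}$ with label $a$. Put $u_l=\sum_ay_{l,a}a$ and $\eta_l=z_l^2$.
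\item If $L_l=\{0,a\}$, take as locators the two roots of $x^2+\eps y_lx+\eta_l$, both with label $a$. Put $u_l=y_la$.
\end{itemize}
The number of locators is
\[
N=t|X|+\sum_l(\dim L_l+1)=te'+\kappa .
\]
Our coordinates are $\eps$, the $y$'s, the $z_l$ of the second kind, and the $\eta_l$ of the third kind. For $\eps\ne0$, they are coordinates on $(\A^N/G)\times(\A^1\setminus\{0\})$, where $G$ is generated by the exchanges within the clusters of the third kind. The residuals are polynomials in these coordinates, and
\[
\big(r^{(i)}_{2\nu+1}\big)_i=\big(\sigma^{(i)}_{2\nu+1}\big)_i+\eps\mu_\nu+O(\eps^2),\qquad
\mu_\nu=\sum_{\theta\in X}u_\theta\theta^{2\nu}+\sum_{l=1}^Mu_l\eta_l^\nu .
\]
For the third kind, this uses the Newton identity $x^{2\nu+1}+x'^{\,2\nu+1}=\eps y_l\eta_l^\nu+O(\eps^2)$.

By Lemma~\ref{lem:W}, $W_j$ is defined near $\sigma^{(i)}$ by $e'$ equations whose linear parts are the first $e'$ coordinates. Substitute the residuals and divide by $\eps$. We obtain $te'$ equations that define a scheme $\mathcal Y$ in a neighborhood of $\eps=0$. For $\eps\ne0$ it agrees with $(Y/G)\times(\A^1\setminus\{0\})$. For $\eps=0$ it is given by
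\begin{equation}\label{eq:limit}
\mu_0=\cdots=\mu_{e'-1}=0 .
\end{equation}

Let $\Pi_1=\prod_l(\zeta-\zeta_l)$ and $\Pi=\Pi_1\prod_\theta(\zeta-\theta^2)$, so that $\deg\Pi=e'+d+1$. Define a point $P$ by $\eps=0$, $\eta_l=\zeta_l$, and the partial fraction expansion
\[
\frac{g}{\Pi}=\sum_\theta\frac{u_\theta}{\zeta-\theta^2}+\sum_l\frac{u_l}{\zeta-\zeta_l}=\sum_{\nu\ge0}\mu_\nu\zeta^{-\nu-1}.
\]
Here $u_l$ is a nonzero multiple of $g(\zeta_l)$, so it lies in $(L_l)_k$. Comparing degrees shows that $P$ satisfies \eqref{eq:limit}. It also shows that $\mu_{e'}$ is the leading coefficient of $g$, and all coordinates of this vector are nonzero.

\emph{Step 2: the equations \eqref{eq:limit} have independent differentials at $P$ in the variables $y$ and $\eta_1,\ldots,\eta_M$.} A linear relation among them is a vector $Q\in k[\zeta]^t$ of degree less than $e'$ such that, for all $\theta$ and $l$,
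\[
Q(\theta^2)=0,\qquad Q(\zeta_l)\perp L_l,\qquad Q'(\zeta_l)\cdot g(\zeta_l)=0 .
\]
Write $Q=Q_1\prod_\theta(\zeta-\theta^2)$, so that $\deg Q_1<f$. The polynomial $Q_1\cdot g$ has degree less than $M$ and vanishes at every $\zeta_l$. Hence $Q\cdot g=0$, and differentiation gives $Q(\zeta_l)\cdot g'(\zeta_l)=0$. Thus $Q_1(\zeta_l)$ annihilates $(L_l)_k+kg'(\zeta_l)$.

If $\deg\dot g\le d$, then $\deg(Q_1\cdot\dot g)\le M-2$, and so
\[
\sum_l\frac{Q_1(\zeta_l)\cdot\dot g(\zeta_l)}{\Pi_1'(\zeta_l)}=0 .
\]
By (C2), every $Q_1(\zeta_l)$ is zero. Therefore $Q=0$.

\emph{Step 3: the derivations.} Let $h_0=\prod_{\theta\in X}(x-\theta)$, and let $h=x^{i+1}h_0$ with $0\le i\le f$. Then $\deg h\le e'+1$, so \eqref{eq:H} involves only indices at most $2e-2j$. In this range the coordinates of each syndrome are the power sums of a subset of $X$, and $h$ vanishes on $X$. Hence $h\in\mathcal H$.

Put $D_h\eps=0$. We claim that $D_h$ is regular in our coordinates and that
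\begin{equation}\label{eq:Dlim}
D_h\equiv\sum_{\dim L_l\ge2}h(z_l)^2\,\frac{\partial}{\partial z_l}\pmod\eps .
\end{equation}
For the first two kinds of clusters,
\[
\eps D_hy_{\theta,a}=h(\theta+\eps y_{\theta,a})^2,\qquad
\eps D_hy_{l,a}=\big(h(z_l+\eps y_{l,a})+h(z_l)\big)^2,
\]
and both are divisible by $\eps^2$. For a cluster $\{x,x'\}$ of the third kind,
\[
\eps D_hy_l=(h(x)+h(x'))^2,\qquad D_h\eta_l=x'h(x)^2+xh(x')^2 .
\]
These symmetric polynomials are divisible by $(x+x')^2$ and by $x+x'=\eps y_l$, respectively. This proves \eqref{eq:Dlim}. By \eqref{eq:Dh}, and since $\eps$ is a constant, $D_h$ preserves the ideal of $\mathcal Y$.

By (C1), the number $c$ of coordinates $z_l$ is at most $f+1$. At $P$ their values are distinct, nonzero, and outside $X$. So for $h=xh_0,\ldots,x^ch_0$ the matrix $(h(z_l)^2)$ is invertible at $P$. Normalize these derivations as in Section~\ref{sec:res}. By \eqref{eq:Dlim}, modulo $\eps$ they become the $\partial/\partial z_l$.

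Let $A=\mathcal O_{\mathcal Y,P}$. By Lemma~\ref{lem:der}(ii), $A^D/\eps A^D$ is the local ring of the scheme \eqref{eq:limit} in the variables $y$ and $\eta_1,\ldots,\eta_M$. By Step 2, it is regular of dimension $N-te'=\kappa$. Since $\dim A\ge\kappa+1$, the ring $A^D$ is regular of dimension $\kappa+1$, and $\eps\ne0$ in it. Thus $P$ lies on a unique component $\mathcal Z$ of $\mathcal Y$, and $\eps$ is not identically zero on $\mathcal Z$.

\emph{Step 4: conclusion.} Take a point of $\mathcal Z$ near $P$ with $\eps\ne0$. In each cluster of the third kind we have $y_l\ne0$, so ordering the two roots is an \'etale operation. By Lemma~\ref{lem:der}(i) and (iii), we obtain a good point of $Y$. If $j\ge1$, then on $\mathcal Y$ the function $\ell_i\circ r^{(i)}$ is $\eps$ times a function whose value at $P$ is the $i$-th coordinate of $\mu_{e'}$. This value is nonzero, so the point is interior.

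Let $Z$ be the component of $Y$ through this point. The $G$-orbit of $Z$ is determined by $\mathcal Z$. At $P$, the coordinates of the last two kinds of clusters lie in $\F$, and $u_{\Fr(\theta)}=\Fr(u_\theta)$. So $\Fr$, followed by a permutation of the clusters of the first kind, fixes $P$ and hence $\mathcal Z$. It follows that $\Fr(Z)=\pi(Z)$ for a label-preserving permutation $\pi$. Lemma~\ref{lem:res} gives $N+2jt+R=te+\kappa+R$ locators.
\end{proof}

\section{Upper bounds on $\rho_3$ and $\rho_4$}\label{sec:34}

It remains to construct incidence curves with small excess. The next lemma makes the points $\zeta_l$ rational. It is proved in Appendix~\ref{app:split} by a standard monodromy argument; compare~\cite{Entin}.

\begin{lem}\label{lem:split}
Let $\delta\ge3$. Let $\mathcal C\subset\PP^1\times\PP^1$ be a reduced curve whose components are all defined over $\F$, and let $\mathcal P$ be a finite set of points. Suppose that $q$ is large in terms of $\delta$, $|\mathcal P|$, and the bidegree of $\mathcal C$. Then there is a morphism $\gamma:\PP^1\to\PP^1\times\PP^1$ over $\F$, with both coordinates of degree $\delta$, such that $\gamma$ avoids $\mathcal P$ and $\gamma^*\mathcal C$ is a reduced divisor consisting of $\F$-points.
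\end{lem}

Fix $\lambda\in\F\setminus\F_4$, and put $\mathcal A=\{0,1,\lambda,\lambda+1\}$. We write an element $\alpha\in\mathcal A$ as $\alpha_0+\alpha_1\lambda$ with $\alpha_0,\alpha_1\in\F_2$.

\subsection{On $\rho_3(\BCH(e,m))$}

\begin{thm}\label{thm:three}
For every $e\ge2$ and all sufficiently large $m$,
\[
\lceil7e/2\rceil-1\le\rho_3(\BCH(e,m))\le7e/2+15 .
\]
\end{thm}
\begin{proof}
The lower bound is \eqref{eq:known}. For the upper bound, apply Lemma~\ref{lem:pres}. Here $R=7$, so in case (a) Proposition~\ref{prop:large} gives $3e+14$ locators.

In case (b), let $f=e-2j-|X|$ and $d=\max\{3,\lceil(f+1)/4\rceil\}$. Apply Lemma~\ref{lem:split} with $\delta=d$ to the five lines $(\mathcal A\cup\{\infty\})\times\PP^1$. We obtain a rational function $B/A$ of degree $d$ over $\F$, whose fibers over $\mathcal A\cup\{\infty\}$ consist of $5d$ distinct $\F$-points. Choose the coordinate $\zeta$ so that none of these points is $\infty$, and put
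\[
g=(A,\ \lambda A,\ B).
\]
At a root of $A$, the vector $g$ lies in $L_k$ for $L=\{0,(0,0,1)\}$. At a root of $B+\alpha A$, it lies in the $\F_2$-rational plane $g_3=\alpha_0g_1+\alpha_1g_2$, and $g'$ does not.

Use the $d$ roots of $A$ and any $f+1$ of the other $4d$ points. Then (C1) holds. In (C2), only the $d$ roots of $A$ contribute nonzero summands, so (C2) holds by interpolation. The excess is
\[
\kappa=3(d+1)-d=2d+3\le\max\{9,\ f/2+5\}\le e/2+8 .
\]
Proposition~\ref{prop:small} gives at most $7e/2+15$ locators.
\end{proof}

\subsection{On $\rho_4(\BCH(e,m))$}

For $t=4$ we need curves of unbounded degree and bounded excess. We find them in the hyperplane
\[
\Omega=\{(A,\lambda A,B,C)\}\subset k^4 .
\]
We regard $\PP(\Omega)$ as a projective plane with affine coordinates $x=B/A$ and $y=C/A$. It meets $\F_2$-rational subspaces as follows.
\begin{itemize}
\item The points at infinity in the vertical, horizontal, and diagonal directions come from subspaces $L\subset V$ of dimension $1$.
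\item Each point $(\alpha,\beta)\in\mathcal A^2$ is the intersection of $\PP(\Omega)$ with $\PP(L_k)$, where $L$ is spanned by $(1,0,\alpha_0,\beta_0)$ and $(0,1,\alpha_1,\beta_1)$.
\item Each of the twelve \emph{grid lines} $x=\alpha$, $y=\alpha$, and $x+y=\alpha$, with $\alpha\in\mathcal A$, is cut out by a subspace $L\subset V$ of dimension $3$.
\end{itemize}

Let $p_{11},p_{22},p_{33}$ be the vertical, horizontal, and diagonal points at infinity. Put
\begin{gather*}
p_{12}=(0,\lambda),\qquad p_{13}=(0,1),\qquad p_{21}=(\lambda+1,0),\\
p_{23}=(1,0),\qquad p_{31}=(\lambda+1,\lambda+1),\qquad p_{32}=(\lambda,\lambda).
\end{gather*}
Let $\mathcal S$ be the blow-up of the plane at these nine points. Write $E_{ab}$ for the exceptional curves, $H$ for the class of a line, and $E_\infty$ for the strict transform of the line at infinity. Put
\[
F=3H-\sum_{a,b}E_{ab},\qquad\xi=H-E_{12}-E_{21}-E_{33}.
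\]
The following lemma is proved in Appendix~\ref{app:surface}.

\begin{lem}\label{lem:tau}
There is an automorphism $\tau$ of $\mathcal S$ over $\F$ such that $\tau(E_\infty)=E_\infty$ and, for all divisor classes $D$ and all integers $n$,
\[
\tau^n_*D=D+n(D\cdot F)\,\xi+\big(n^2(D\cdot F)-n(D\cdot\xi)\big)F .
\]
\end{lem}

\begin{lem}\label{lem:curve4}
Let $t=4$ and $1\le f\le e$. Then there is an incidence curve of order $f$ with excess at most $28$, whose degree is bounded in terms of $e$.
\end{lem}
\begin{proof}
Let $n\ge0$ and $\delta\in\{3,6\}$; we choose them at the end of the proof. The map $(x,y)$ is a birational morphism $\mathcal S\to\PP^1\times\PP^1$, and it contracts $E_\infty$. Let $\mathcal P$ be the image of the contracted curves. Let $\mathcal D\subset\mathcal S$ be the union of the $E_{ab}$ and the strict transforms of the grid lines. Let $\mathcal C$ be the union of the one-dimensional components of the image of $\tau^{-n}(\mathcal D)$. By Lemma~\ref{lem:tau}, its bidegree is bounded in terms of $n$.

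Take $\gamma$ from Lemma~\ref{lem:split}, lift it to $\mathcal S$, and put $\varphi=\tau^n\circ\gamma$. Then $\varphi$ avoids $E_\infty$, and $\varphi^*\mathcal D$ is a reduced divisor consisting of $\F$-points. The class of $\gamma$ is $\delta(2H-E_{11}-E_{22})$, so
\[
\gamma\cdot H=2\delta,\qquad\gamma\cdot F=4\delta,\qquad\gamma\cdot\xi=2\delta .
\]
By Lemma~\ref{lem:tau}, we have $\varphi\cdot F=4\delta$ and
\[
d:=\varphi\cdot H=\delta\Delta_n,\qquad\Delta_n=12n^2-2n+2 .
\]
Write the composite $\bar\varphi:\PP^1\to\PP(\Omega)$ as $g=(A,\lambda A,B,C)$, with $A,B,C\in\F[\zeta]$ having no common zero. Choose $\zeta$ so that $\infty$ is not in $\varphi^*\mathcal D$. The lines $x=0$ and $y=0$ are grid lines, and $\varphi$ avoids $E_\infty$. Hence all coordinates of $g$ have degree $d$.

We count the points of $\varphi^*\mathcal D$ according to the dimension of the associated subspace $L$.
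\begin{itemize}
\item Since $\varphi\cdot E_\infty=0$, exactly $d$ points lie over $p_{11},p_{22},p_{33}$. They have $\dim L=1$.
\item Since $\varphi\cdot F=4\delta$, exactly $2d-4\delta$ points lie over the six affine $p_{ab}$. They have $\dim L=2$.
\item Each $p_{aa}$ lies on four grid lines, and each affine $p_{ab}$ lies on three. So there are $12d-4d-3(2d-4\delta)=2d+12\delta$ further points. They have $\dim L=3$.
\end{itemize}
Use all points of the first two types, and as many of the third type as are needed to reach $M=f+d+1$. This is possible when
\begin{equation}\label{eq:range}
2d-4\delta-1\le f\le4d+8\delta-1 .
\end{equation}
Then (C1) holds, and the excess is
\[
\kappa=4(d+1)-2d-(2d-4\delta)=4\delta+4\le28 .
\]

We now check (C2). Points of the third type contribute zero summands, by transversality. At the other points, the summand contains $\Omega/\langle g(\zeta_l),g'(\zeta_l)\rangle$ as a subspace. The quotient by this subspace is $k^4/\Omega$ at the $d$ points of the first type, and is zero at those of the second type. These quotients are reached by interpolation. So it is enough to show that the vectors $\dot g$ with values in $\Omega$ map onto the direct sum of the subspaces.

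Since $\varphi$ meets the exceptional curves transversally, the differential of the blow-up gives an exact sequence of sheaves on $\PP^1$,
\[
0\to\varphi^*T_{\mathcal S}\to\bar\varphi^*T_{\PP(\Omega)}\to\bigoplus_l\Omega/\langle g(\zeta_l),g'(\zeta_l)\rangle\to0,
\]
where $l$ runs over the first two types. As $\tau$ is an automorphism and $\gamma$ avoids $\mathcal P$, we have $\varphi^*T_{\mathcal S}\cong\mathcal O(2\delta)^{\oplus2}$. This bundle has no first cohomology, so the last map is surjective on global sections. By the Euler sequence, every section of $\bar\varphi^*T_{\PP(\Omega)}$ comes from some $\dot g$ of degree at most $d$ with values in $\Omega$. This proves (C2).

Finally, we choose $n$ and $\delta$. For $(n,\delta)=(0,6)$, the range \eqref{eq:range} contains all $f\le95$. For $n\ge1$, the two values of $\delta$ together cover the interval $[6\Delta_n,24\Delta_n]$. Since $\Delta_1=12$ and $\Delta_{n+1}\le4\Delta_n$ for $n\ge1$, these intervals cover all $f\ge72$. In every case, $n$ is bounded in terms of $e$.
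\end{proof}

\begin{thm}\label{thm:four}
For every $e\ge2$ and all sufficiently large $m$,
\[
4e\le\rho_4(\BCH(e,m))\le4e+43 .
\]
\end{thm}
\begin{proof}
The lower bound is \eqref{eq:known}. Apply Lemma~\ref{lem:pres}, and note that $R=15$. In case (a), Proposition~\ref{prop:large} gives $4e+30$ locators. In case (b), Proposition~\ref{prop:small} and Lemma~\ref{lem:curve4} give at most $4e+28+15$ locators.
\end{proof}

\section{General bounds on $\rho_t(\BCH(e,m))$}\label{sec:gen}

Once $e$ rational locators are available, each further syndrome can be given a presentation of the largest possible size. So no more curves are needed.

\begin{lem}\label{lem:step}
For every $t\ge1$ and all sufficiently large $m$, we have $\rho_{t+1}\le\rho_t+e+4$.
\end{lem}
\begin{proof}
Cover the first $t$ syndromes by a set $J\subset\F^*$ of $\rho_t$ locators. By \eqref{eq:known}, $|J|\ge e$. Let $(X,j)$ be a presentation of the last syndrome $s$, and choose $I\subseteq J\setminus X$ with $|I|=e-2j-|X|$. Then $(X\cup I,j)$ is a presentation of $s+v(I)$ with $|X\cup I|=e-2j$. By Proposition~\ref{prop:large} for a single syndrome, $s+v(I)$ is covered by $e+4$ locators. Together with $J$, they cover all $t+1$ syndromes.
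\end{proof}

\begin{thm}\label{thm:general}
For every $e\ge2$, every $t\ge4$, and all sufficiently large $m$,
\[
te\le\rho_t(\BCH(e,m))\le te+4t+27 .
\]
\end{thm}
\begin{proof}
The lower bound is \eqref{eq:known}. Theorem~\ref{thm:four} and Lemma~\ref{lem:step} give $\rho_t\le4e+43+(t-4)(e+4)$, which is the upper bound.
\end{proof}

\section{Conclusion}\label{sec:con}

We have determined every generalized covering radius of long binary primitive BCH codes up to an additive constant independent of the designed distance. Together with the known cases $t\le2$, our results give, for $m\ge m_0(e,t)$,
\[
\rho_t(\BCH(e,m))=c_te+O(t),\qquad c_t=\max\{t,\ 4-2^{2-t}\},
\]
with an absolute implied constant. Thus the supercode bound and the counting bound together account for the leading term at every order.

We have not optimized the additive constants or computed $m_0(e,t)$. It is natural to ask whether $\rho_3(\BCH(e,m))=\lceil7e/2\rceil-1$ for all $e\ge3$ and large $m$. Our method cannot decide this, because the reservoir itself uses extra columns.

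\appendices

\section{Proof of Lemma~\ref{lem:split}}\label{app:split}

Let $\Gamma$ be the variety of morphisms $\PP^1\to\PP^1\times\PP^1$ with both coordinates of degree $\delta$. It is open in $\PP^{2\delta+1}\times\PP^{2\delta+1}$. Since $\delta\ge3$, prescribing $\gamma$ on a subscheme of $\PP^1$ of length at most $4$ imposes independent linear conditions on each factor. So the corresponding evaluation maps are smooth, and their nonempty fibers are irreducible.

Among the $1$-jets at a point $\zeta$, those for which $\zeta$ is a multiple point of $\gamma^*\mathcal C$ have codimension $2$. Indeed, such a jet is tangent to $\mathcal C$ at a smooth point or passes through a singular point. So the maps $\gamma$ that avoid $\mathcal P$ and have $\gamma^*\mathcal C$ reduced form a dense open set $\Gamma^\circ$. Let $\mathcal C_i$ be the components of $\mathcal C$, and let $n_i=\deg\gamma^*\mathcal C_i$. Over $\Gamma^\circ$, the points of $\gamma^*\mathcal C$ form an \'etale cover. Its geometric monodromy group $G$ lies in $\prod_iS_{n_i}$.

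The triples $(\gamma,\zeta,\zeta')$ with $\zeta\ne\zeta'$ and $\gamma(\zeta),\gamma(\zeta')\in\mathcal C_i$ form an irreducible variety. So $G$ is $2$-transitive on the $i$-th block.

The pairs $(\gamma,\zeta)$ with $\gamma$ tangent to $\mathcal C_i$ at $\zeta$, at a smooth point of $\mathcal C$, form a nonempty variety of dimension $\dim\Gamma-1$. Those with contact of order at least $3$ have dimension at most $\dim\Gamma-2$. So do those for which $\gamma^*\mathcal C$ has a second multiple point. Hence there is a pair $(\gamma_0,\zeta_0)$ such that $\zeta_0$ is the only multiple point of $\gamma_0^*\mathcal C$, has multiplicity $2$, and maps to a smooth point of $\mathcal C$ on $\mathcal C_i$.

The variety $\{(\gamma,\zeta):\gamma(\zeta)\in\mathcal C\}$ is smooth at $(\gamma_0,\zeta_0)$. Over the henselization of $\Gamma$ at $\gamma_0$, it therefore consists of trivial sheets and one irreducible double cover. So $G$ contains a transposition in the $i$-th block that fixes all other points.

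It follows that $G=\prod_iS_{n_i}$. Thus the variety of maps $\gamma\in\Gamma^\circ$, together with an ordering of each $\gamma^*\mathcal C_i$, is geometrically irreducible. It is defined over $\F$, and the degrees of its closure and of its boundary are bounded in terms of the data. For large $q$, Lemma~\ref{lem:LW} gives an $\F$-point on it. \hfill$\square$

\section{Proof of Lemma~\ref{lem:tau}}\label{app:surface}

The automorphism is a translation on a rational elliptic surface. The formula for its action is classical (see, for example,~\cite{HL} and~\cite[Section 3.3]{CDX}), and we verify it in our case.

Put $\bar\lambda=\lambda+1$, and consider the cubics
\[
G_0=xy(x+y),\qquad G_1=(x+\bar\lambda)(y+\lambda)(x+y+1).
\]
The point $p_{ab}$ is the intersection of the $a$-th line of $G_0$ with the $b$-th line of $G_1$. So the pencil spanned by $G_0$ and $G_1$ defines a morphism $\mathcal S\to\PP^1$. Its fibers have class $F=-K_{\mathcal S}$, and the $E_{ab}$ are sections. We have
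\[
G_0+G_1=Q:=\lambda x^2+\bar\lambda y^2+\lambda^2x+\bar\lambda^2y+\lambda\bar\lambda .
\]
The cubic $G_0+\omega Q$ meets the line at infinity in three distinct points, so it is smooth there. Its affine partial derivatives vanish only at $(\bar\lambda\sqrt\omega,\lambda\sqrt\omega)$, where its value is $\lambda\bar\lambda\,\omega(\omega+1)$. Hence the fibration is elliptic, and its only singular fibers are $G_0$, $G_1$, and the union of $E_\infty$ with the conic $Q$. The partial derivatives of the homogenized conic vanish only at $[A:B:C]=[0:\bar\lambda^2:\lambda^2]$. Its value there is $\lambda\bar\lambda(\lambda^2+\lambda+1)\ne0$, so the conic is irreducible.

Each of the six lines of $G_0$ and $G_1$, and also the line at infinity, contains exactly one of $p_{12},p_{21},p_{33}$. Moreover $\xi\cdot F=0$ and $\xi^2=-2$. Thus $\xi$ is orthogonal to every component of every fiber. Let $\tau$ be translation of the generic fiber by the degree-zero class $\xi$. It is defined over $\F$, and it extends to an automorphism of $\mathcal S$ because the fibration is relatively minimal.

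Let $E$ be a section, and put $E'=E+\xi+(1-E\cdot\xi)F$. Then $E'^2=-1$ and $E'\cdot F=1$. By Riemann--Roch, $E'$ is effective. Restricting to the generic fiber shows that $E'=\tau(E)+N$, with $N$ effective and supported in fibers. Since $\tau(E)^2=-1$, we get
\[
N^2=2E'\cdot N=2E\cdot N\ge0 .
\]
The intersection form on fiber components is negative semidefinite, with kernel spanned by $F$. So $N$ is a multiple of $F$ with $E\cdot N=0$, which means that $N=0$.

Consequently, $\tau(E)$ and $E$ meet the same fiber components. Every component is met by some $E_{ab}$, so $\tau$ maps each component to itself. In particular, $\tau(E_\infty)=E_\infty$. The formula of the lemma with $n=1$ now holds for sections and for fiber components, and these generate the Picard group. It gives $\tau_*F=F$ and $\tau_*\xi=\xi+2F$, and the formula for all $n$ follows by induction. \hfill$\square$

\end{document}
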